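\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HF}{\mathcal{H}^F}
\newcommand{\ON}{\mathcal{O}_N}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}

\title{A Short Proof of the Semiparametric Efficiency Theorem\\ for Non-Informative Survey Designs}
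\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Morikawa showed that a dependent, non-informative survey design gives a locally asymptotically normal experiment with the tangent space and efficient influence function of a reference Poisson experiment. We give a short, self-contained proof. It rests on one exact identity: given the observed data, the conditional expectation of $\prod_i\{1+zg(L_i)/\sqrt N\}$ is the same product with the full-data score $g$ replaced by its observed-data score. Real $z$ yields the likelihood expansion, and imaginary $z$ yields the Gaussian limit. The argument uses no central limit theorem, no factorization of the submodel into marginal and conditional parts, and no fourth moments. The same products reduce local regularity to a condition that does not involve the centering. This gives the convolution theorem and the characterization of efficient estimators for superpopulation and finite-population targets together.
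\end{abstract}

\section{Introduction}
\label{sec-intro}

In most surveys, whether one unit is sampled depends on which other units are sampled. The observations are then not independent, even if the population itself is an i.i.d.\ sample. This places them outside the usual theory of efficient influence functions (EIFs) \citep{BKRW1993,vdV1998} and its missing-data version \citep{RRZ1994,Tsiatis2006}. \citet[Theorem~3.1]{CM2026} showed that the usual answers remain correct for a large class of non-informative designs. The observed-data experiment has the property of local asymptotic normality (LAN), and its tangent space, inner product, and EIF are those of Poisson sampling with the limiting inclusion probabilities. Their Theorem~3.2 then identifies the efficient estimators of both superpopulation and finite-population targets.

Their LAN proof splits a submodel into a marginal part and a conditional part, using a theorem of \citet{Inagaki1983} to show that each is differentiable in quadratic mean (DQM). It then expands the conditional log-likelihood over the sampled units, applies a conditional Lindeberg--Feller theorem, and joins the two parts by stable convergence (their Lemmas~A.1.3--A.1.5). The results on estimators further use the convolution theorem of \citet{MW2000}, Le Cam's first and third lemmas, and five lemmas on joint limits (their Lemmas~A.1.13--A.1.17).

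Two other lines of work offer routes to LAN. For dependent treatment assignment, \citet[Theorem~3.1 and Corollary~3.1]{Armstrong2022} assumes DQM of the marginal and conditional models and treats the expansion of the likelihood by martingale methods. His result also covers assignments that adapt to past outcomes, and \citet{BLST2026} apply it to stratified experiments. In the theory of information loss, \citet{Davies1985} and \citet{LY1988} obtain LAN by conditioning the full-data likelihood ratio on what is observed. Davies's theorem, restated and proved by \citet[Theorem~3.1]{MaoWee2026}, takes as hypotheses a central limit theorem for the observed part of the score and a conditional one for the unobserved part. Each of these routes thus passes through a conditional or martingale central limit theorem.

We give a proof that needs neither. For a full-data score $g$ and $z\in\C$, non-informative sampling implies the finite-sample identity
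\begin{equation}
\E\left[\prod_{i=1}^N\left\{1+\frac{z\,g(L_i)}{\sqrt N}\right\}\,\middle|\,O_1,\ldots,O_N\right]
=\prod_{i=1}^N\left\{1+\frac{z\,(\cL g)(O_i)}{\sqrt N}\right\},
\label{eq-key}
\end{equation}
where $L_i$ and $O_i$ are the full and observed data of unit $i$, and $\cL g$ is the score in the Poisson experiment. For real $z$, the product on the left approximates the full-data likelihood ratio in $L^1$, so the product on the right approximates the observed-data likelihood ratio. For imaginary $z$, the fact that both products have mean one determines the limiting characteristic function of the central sequence. All that remains is to expand a logarithm and prove a law of large numbers. For the results on estimators, we pass from real to imaginary $z$ and show that local regularity is equivalent to a condition in which the centering does not appear.

The two theorems are due to \citet{CM2026}; our contribution is the use of \eqref{eq-key} to prove them. Several ingredients are borrowed. Replacing a complex exponential by a product of linear factors is the device of \citet{SZ1947} and \citet{McLeish1974}. Conditioning the likelihood ratio is the starting point of the work on information loss cited above. The first half of the proof of Lemma~\ref{lem-linear} is Le Cam's i.i.d.\ expansion, and the Hilbert-space step that identifies the EIF is the standard one. Analytic continuation underlies Bickel's proof of the convolution theorem of \citet{Hajek1970}, which also gives asymptotic independence of the residual \citep[Section~2.3]{BKRW1993}, and \citet{CM2026} use it as well. That the design matters only through a law of large numbers is already visible in their proof and in that of \citet{Armstrong2022}.

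Section~\ref{sec-setup} fixes the notation and assumptions, Section~\ref{sec-efficiency} states the two theorems, and Section~\ref{sec-discussion} comments on the scope of the argument. Appendix~\ref{app-proofs} contains the complete proofs.

\section{Basic Setup}
\label{sec-setup}

\subsection{Data and likelihood ratios}

Let $L_i=(X_i,Y_i)$, $i=1,\ldots,N$, be i.i.d.\ with law $P_0^F$, a member of a semiparametric model, and write $\bm X_N$ and $\bm Y_N$ for the vectors of covariates and outcomes. A design generates indicators $\bm\delta_N=(\delta_1,\ldots,\delta_N)\in\{0,1\}^N$. We observe $O_i=(\delta_i,X_i,\delta_iY_i)$ for each $i$, and we put $\ON=\sigma(O_1,\ldots,O_N)$ and $\pi_{N,i}=\E[\delta_i\mid\bm X_N]$. The joint law of $(\bm\delta_N,\bm X_N,\bm Y_N)$ is $Q_0^N$, and the law of the observed data is $P_0^N$. Expectations and stochastic limits refer to $Q_0^N$ unless another law is named.

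Along a full-data submodel $t\mapsto P^F_{t,g}\ll P_0^F$ with score $g$, these two laws become $Q^N_{t,g}$ and $P^N_{t,\cL g}$. Under Assumption~\ref{B1} below, the design cancels from the likelihood ratio, so
\begin{equation}
\frac{dQ^N_{t,g}}{dQ_0^N}=\prod_{i=1}^N\frac{dP^F_{t,g}}{dP_0^F}(L_i),
\qquad
\frac{dP^N_{t,\cL g}}{dP_0^N}=\E\left[\frac{dQ^N_{t,g}}{dQ_0^N}\,\middle|\,\ON\right].
\label{eq-lr}
\end{equation}
The superpopulation target is $\theta_0=\psi(P_0^F)\in\R^p$. A finite-population target $\theta_N$ is an $\R^p$-valued function of $(\bm X_N,\bm Y_N)$. An estimator $\hat\theta_N$ is an $\ON$-measurable vector in $\R^p$.

\subsection{Reference Poisson experiment}

Let $\pi(X)\in[0,1]$ be the limiting inclusion probability in Assumption~\ref{B2}. In the reference Poisson experiment, units are independent and each is sampled with probability $\pi(X)$ given $L$. Write $\mathbb Q^\pi$ for the resulting law of $(\delta,L)$ when $L\sim P_0^F$.

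It is convenient to keep full-data and observed-data functions in one space. Let $\mathcal V$ consist of the real functions $f(\delta,L)$ with $f(0,\cdot),f(1,\cdot)\in L^2(P_0^F)$. A function of $L$ alone is regarded as an element of $\mathcal V$. Define
\[
\langle f_1,f_2\rangle=\E_{\mathbb Q^\pi}[f_1f_2],\qquad
\|f\|^2=\langle f,f\rangle,\qquad
\cL f=\delta f(1,L)+(1-\delta)\E[f(0,L)\mid X].
\]
On functions of $L$, this is the inner product of $L^2(P_0^F)$. On functions of $O$, it is the inner product of the reference Poisson experiment. Since $\cL f$ is a version of $\E_{\mathbb Q^\pi}[f\mid O]$, we have $\cL\cL f=\cL f$ and $\langle\cL f_1,f_2\rangle=\langle\cL f_1,\cL f_2\rangle$. For $g,h$ in the space $L^2_0(P_0^F)$ of mean-zero functions,
\begin{equation}
\langle\cL g,\cL h\rangle=\langle\mathcal Mg,h\rangle,
\qquad
\mathcal Mg=\pi(X)g+\{1-\pi(X)\}\E[g\mid X].
\label{eq-M}
\end{equation}
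Finally, for $f\in\mathcal V$ and $z\in\C$, put
\begin{equation}
\Delta_N(f)=\frac1{\sqrt N}\sum_{i=1}^Nf(\delta_i,L_i),
\qquad
Z_N(zf)=\prod_{i=1}^N\left\{1+\frac{zf(\delta_i,L_i)}{\sqrt N}\right\}.
\label{eq-Z}
\end{equation}
Both are evaluated under the actual design. We apply $\cL$, $\Delta_N$, and $\langle\cdot,g\rangle$ to vectors coordinatewise, and write $\iota=\sqrt{-1}$.

\subsection{Assumptions}

The labels follow \citet{CM2026}.

\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1}
\textbf{Smooth submodels.}
Each $g$ in the tangent set $\dot{\mathcal P}\subset L^2_0(P_0^F)$ is the score of a submodel with $P^F_{t,g}\ll P_0^F$ for small $|t|$ and
\[
\bigl\|(dP^F_{t,g}/dP_0^F)^{1/2}-1-tg/2\bigr\|=o(|t|),\qquad t\to0.
\]
A linear space $\mathcal D\subset\dot{\mathcal P}$ is given whose closure is the full-data tangent space $\HF$.

\item\label{A2}
\textbf{Differentiable target.}
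There is $\phi^F\in(\HF)^p$, the full-data EIF, such that $t^{-1}\{\psi(P^F_{t,g})-\theta_0\}\to\langle\phi^F,g\rangle$ along each of these submodels.

\item\label{A3}
\textbf{Linear finite-population target.}
$\sqrt N(\theta_N-\theta_0)=\Delta_N(\phi^F)+o_p(1)$.
\end{enumerate}

\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item\label{B1}
\textbf{Non-informative design.}
The conditional law of $\bm\delta_N$ given $(\bm X_N,\bm Y_N)$ depends only on $\bm X_N$ and is the same throughout the model.

\item\label{B2}
\textbf{Limiting inclusion probabilities.}
$\max_{i\le N}|\pi_{N,i}-\pi(X_i)|\pto0$.

\item\label{B3}
\textbf{Negligible design variance.}
$\Var\{N^{-1}\sum_i(\delta_i-\pi_{N,i})k(X_i)\mid\bm X_N\}\pto0$ whenever $\E[k(X)^2]<\infty$.

\item\label{B4}
\textbf{Positivity.}
$\pi(X)\ge\pi_-$ a.s.\ for a constant $\pi_->0$.
\end{enumerate}

The observed-data tangent set is $\mathcal T=\cL\mathcal D$, and the tangent space $\mathcal H$ is its closure under $\|\cdot\|$. The setting of \citet{CM2026} is the case $\mathcal D=\dot{\mathcal P}\cap L^4(P_0^F)$.

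Assumption~\ref{B3} and Chebyshev's inequality given $\bm X_N$ show that $N^{-1}\sum_i(\delta_i-\pi_{N,i})k(X_i)\pto0$. Together with Assumption~\ref{B2}, this gives
\begin{equation}
\frac1N\sum_{i=1}^N\{\delta_i-\pi(X_i)\}k(X_i)\pto0
\qquad\text{for every bounded measurable }k.
\label{eq-design}
\end{equation}
We make no other use of these two assumptions.

\section{Semiparametric Efficiency}
\label{sec-efficiency}

The first result is the main theorem of \citet[Theorem~3.1]{CM2026}, with the LAN assertion written out as in their Theorem~A.1.1.

\begin{theorem}[LAN and the observed-data EIF]
\label{thm-main}
Suppose that Assumptions~\ref{A1} and~\ref{B1}--\ref{B3} hold.

\noindent\textup{(a)} For every submodel with score $g\in\dot{\mathcal P}$ and every $u\in\R$,
\begin{equation}
\log\frac{dP^N_{u/\sqrt N,\cL g}}{dP_0^N}=u\Delta_N(\cL g)-\frac{u^2}2\|\cL g\|^2+o_p(1).
\label{eq-lan}
\end{equation}
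For all $g_1,\ldots,g_m\in L^2_0(P_0^F)$,
\begin{equation}
\bigl(\Delta_N(\cL g_1),\ldots,\Delta_N(\cL g_m)\bigr)^\top\dto N_m\bigl(0,\{\langle\cL g_j,\cL g_\ell\rangle\}_{j,\ell=1}^m\bigr).
\label{eq-clt}
\end{equation}
Thus the observed-data experiment is LAN with tangent space $\mathcal H$ and inner product $\langle\cdot,\cdot\rangle$.

\noindent\textup{(b)} Suppose that Assumptions~\ref{A2} and~\ref{B4} also hold. Then $\mathcal H=\cL\HF$, and the equations
\begin{equation}
\Pi[\mathcal M\phi_j^*\mid\HF]=\phi_j^F,\qquad j=1,\ldots,p,
\label{eq-eif}
\end{equation}
where $\Pi$ is orthogonal projection, have a unique solution $\phi^*\in(\HF)^p$. The function $\phi=\cL\phi^*$ is the observed-data EIF: it is the only element of $\mathcal H^p$ such that $\sqrt N\{\psi(P^F_{u/\sqrt N,g})-\theta_0\}\to u\langle\phi,\cL g\rangle$ for all $u\in\R$ and $g\in\mathcal D$.
\end{theorem}

The proof of part~(a) can be summarized in one line:
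\[
\frac{dP^N_{u/\sqrt N,\cL g}}{dP_0^N}
\approx\E[Z_N(ug)\mid\ON]
=Z_N(u\cL g)
\approx\exp\left\{u\Delta_N(\cL g)-\frac{u^2}2\|\cL g\|^2\right\}.
\]
The first step is Lemma~\ref{lem-linear}, which concerns only the i.i.d.\ full data. The second is the identity \eqref{eq-key}, proved in Lemma~\ref{lem-exact}. The third is a Taylor expansion, given in Lemma~\ref{lem-expand}. Replacing $u$ by $\iota$ in the last two steps and taking expectations gives \eqref{eq-clt}.

We turn to estimators. Put $\Sigma_{\theta_0}=\E_{\mathbb Q^\pi}[\phi\phi^\top]$, $\Sigma_F=\E[\phi^F(\phi^F)^\top]$, and $\Sigma_{\theta_N}=\Sigma_{\theta_0}-\Sigma_F$.

\begin{definition}[Local regularity and efficiency]
\label{def-regular}
An estimator is \emph{locally regular} for $\theta_0$ if there is a law $\nu$ such that $\sqrt N\{\hat\theta_N-\psi(P^F_{u/\sqrt N,g})\}\dto\nu$ under $Q^N_{u/\sqrt N,g}$ for all $u\in\R$ and $g\in\mathcal D$. It is locally regular for $\theta_N$ if this is true with $\theta_N$ in place of $\psi(P^F_{u/\sqrt N,g})$. It is \emph{efficient} if, in addition, $\nu$ is $N_p(0,\Sigma_{\theta_0})$ in the first case or $N_p(0,\Sigma_{\theta_N})$ in the second.
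\end{definition}

The next result comprises Theorems~3.2, A.1.10, and~A.1.11 of \citet{CM2026}.

\begin{theorem}[Convolution and efficient estimators]
\label{thm-efficient}
Suppose that Assumptions~\ref{A1}--\ref{A2} and~\ref{B1}--\ref{B4} hold. For the assertions that involve $\theta_N$, suppose also that Assumption~\ref{A3} holds.

\noindent\textup{(a)} An estimator is locally regular for $\theta_0$ if and only if it is locally regular for $\theta_N$. In that case,
\begin{equation}
\bigl(\sqrt N(\hat\theta_N-\theta_0),\ \sqrt N(\hat\theta_N-\theta_N)\bigr)\dto(G_{\mathrm{sp}}+W,\ G_{\mathrm{fp}}+W),
\label{eq-convolution}
\end{equation}
where $(G_{\mathrm{sp}},G_{\mathrm{fp}})$ is centered Gaussian and independent of $W$, $\Var(G_{\mathrm{sp}})=\Sigma_{\theta_0}$, and $\Var(G_{\mathrm{fp}})=\Sigma_{\theta_N}$. Efficiency for either target is equivalent to $W=0$ a.s.

\noindent\textup{(b)} Being locally regular and efficient for $\theta_0$, being locally regular and efficient for $\theta_N$, and each of the two expansions
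\begin{align}
\sqrt N(\hat\theta_N-\theta_0)&=\Delta_N(\phi)+o_p(1),\label{eq-sp}\\
\sqrt N(\hat\theta_N-\theta_N)&=\Delta_N(\phi-\phi^F)+o_p(1)\label{eq-fp}
\end{align}
are four equivalent conditions.
\end{theorem}

\begin{remark}[Weaker hypotheses]
\label{rem-weaker}
Scores need only two moments, and \eqref{eq-design} may replace Assumptions~\ref{B2}--\ref{B3} in both theorems. For instance, suppose units are sampled independently, with probability $1/4$ for odd $i$ and $3/4$ for even $i$. Assumption~\ref{B2} fails, but \eqref{eq-design} holds with $\pi\equiv1/2$.
\end{remark}

\section{Discussion}
\label{sec-discussion}

The proof separates the two roles of the design. Non-informativeness gives the identity \eqref{eq-key} for every $N$, whatever the dependence among the indicators. The limit $\pi$ is needed only to evaluate the sum of squares in the expansion of a product. Joint inclusion probabilities therefore have no place in the bounds.

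We have not revisited the other parts of \citet{CM2026}, such as the verification of the assumptions for particular designs and the construction of cross-fitted estimators. The latter requires control of terms in which estimated nuisance functions multiply the sampling indicators, and \eqref{eq-key} does not provide it.

\appendix
\section{Technical proofs}
\label{app-proofs}

The outside results used are the weak law of large numbers, L\'evy's continuity theorem, the Riesz representation theorem, and, in Section~\ref{app-regular} only, Vitali's convergence theorem. We also use the fact that a sequence which is bounded in $L^2$ and tends to zero in probability tends to zero in $L^1$. An identity with an $o_p(1)$ term in an exponent is understood to hold with probability tending to one, and that term may be complex.

\subsection{LAN}

Assumptions~\ref{A1} and~\ref{B1}--\ref{B3} are in force. For $f\in\mathcal V$, write $f_*=\{f(0,\cdot)^2+f(1,\cdot)^2\}^{1/2}\in L^2(P_0^F)$, so that $|f(\delta_i,L_i)|\le f_*(L_i)$.

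\begin{lemma}[Exact identities]
\label{lem-exact}
For $f\in\mathcal V$, $g,h\in L^2_0(P_0^F)$, and $z\in\C$,
\begin{gather}
\E[Z_N(zf)\mid\ON]=Z_N(z\cL f),\label{eq-cond}\\
\E Z_N(zg)=1,\qquad
\E\bigl[Z_N(zg)\overline{Z_N(zh)}\bigr]=\bigl(1+|z|^2\langle g,h\rangle/N\bigr)^N.\label{eq-moments}
\end{gather}
In particular, $\E Z_N(z\cL g)=1$ and $\E|Z_N(zg)|^2\le e^{|z|^2\|g\|^2}$.
\end{lemma}

\begin{proof}
The product $Z_N(zf)$ is integrable, being dominated by $\prod_i\{1+|z|f_*(L_i)\}$. By Assumption~\ref{B1}, given $(\bm\delta_N,\bm X_N)$ the $Y_i$ are independent, each with the law of $Y$ given $X=X_i$. After the sampled outcomes are revealed, the remaining ones are still independent with these laws. The conditional expectation given $\ON$ can therefore be taken factor by factor, which is \eqref{eq-cond}. Independence of the $L_i$ gives \eqref{eq-moments}.
\end{proof}

We next expand the products. Since $|\log(1+w)-w+w^2/2|\le|w|^3$ for complex $|w|\le1/2$, any real array satisfying
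\begin{equation}
\max_i|x_{N,i}|\pto0,\qquad\sum_ix_{N,i}^2\pto\sigma^2<\infty
\label{eq-array}
\end{equation}
also satisfies, for each $z\in\C$,
\begin{equation}
\prod_i(1+zx_{N,i})=\exp\Bigl\{z\sum_ix_{N,i}-z^2\sigma^2/2+o_p(1)\Bigr\}.
\label{eq-taylor}
\end{equation}

\begin{lemma}[Expansion of the products]
\label{lem-expand}
For $f\in\mathcal V$, the array $f(\delta_i,L_i)/\sqrt N$ satisfies \eqref{eq-array} with $\sigma^2=\|f\|^2$. Moreover,
\begin{gather}
Z_N(zf)=\exp\bigl\{z\Delta_N(f)-z^2\|f\|^2/2+o_p(1)\bigr\},\qquad z\in\C,\label{eq-expand}\\
\E\bigl|e^{\iota\Delta_N(f)}-e^{-\|f\|^2/2}Z_N(\iota f)\bigr|\to0.\label{eq-char}
\end{gather}
\end{lemma}

\begin{proof}
We first show that $N^{-1}\sum_i\delta_ib(L_i)\pto\E[\pi(X)b(L)]$ for every integrable $b$. Replacing $b$ by $b'$ moves each side by at most $\E|b-b'|$ in $L^1$, so we may take $b$ bounded. With $k(X)=\E[b(L)\mid X]$,
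\[
\delta_ib(L_i)=\delta_i\{b(L_i)-k(X_i)\}+\{\delta_i-\pi(X_i)\}k(X_i)+\pi(X_i)k(X_i).
\]
The first terms are bounded, and are independent and centered given $(\bm\delta_N,\bm X_N)$, so their average tends to zero in $L^2$. The average of the second terms is $o_p(1)$ by \eqref{eq-design}. The third terms are i.i.d.\ with mean $\E[\pi(X)b(L)]$.

Since $f^2=f(0,\cdot)^2+\delta\{f(1,\cdot)^2-f(0,\cdot)^2\}$, it follows that $N^{-1}\sum_if(\delta_i,L_i)^2\pto\|f\|^2$. Also $NP_0^F(f_*>\varepsilon\sqrt N)\to0$ for every $\varepsilon>0$. This proves \eqref{eq-array}, and hence \eqref{eq-expand}. Taking $z=\iota$ shows that the difference in \eqref{eq-char} is $o_p(1)$. It is bounded in $L^2$ because
\[
\E|Z_N(\iota f)|^2\le\E\prod_i\{1+f_*(L_i)^2/N\}\le e^{\|f_*\|^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Linearized full-data likelihood ratio]
\label{lem-linear}
For $g\in\dot{\mathcal P}$ and $u\in\R$, the ratio $\Lambda_N=dQ^N_{u/\sqrt N,g}/dQ_0^N$ satisfies $\E|\Lambda_N-Z_N(ug)|\to0$.
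\end{lemma}

\begin{proof}
Write $dP^F_{u/\sqrt N,g}/dP_0^F=\{1+w_N/(2\sqrt N)\}^2$, using the nonnegative square root. By Assumption~\ref{A1}, $\|w_N-ug\|\to0$. The density has mean one, so $\sqrt N\,\E w_N=-\|w_N\|^2/4$. Hence $\Delta_N(w_N-ug)$ has mean tending to $-u^2\|g\|^2/4$ and variance tending to zero. The array $w_N(L_i)/\sqrt N$ satisfies \eqref{eq-array} with $\sigma^2=u^2\|g\|^2$, because its Euclidean distance from the array $ug(L_i)/\sqrt N$ has second moment $\|w_N-ug\|^2\to0$. By \eqref{eq-lr} and \eqref{eq-taylor} with $z=1/2$,
\[
\Lambda_N=\exp\bigl\{\Delta_N(w_N)-u^2\|g\|^2/4+o_p(1)\bigr\}
=\exp\bigl\{u\Delta_N(g)-u^2\|g\|^2/2+o_p(1)\bigr\}.
\]

Comparing with \eqref{eq-expand} gives $\Lambda_N=Z_N(ug)\{1+o_p(1)\}$. As $Z_N(ug)$ is bounded in $L^2$, the difference $D_N=Z_N(ug)-\Lambda_N$ is $o_p(1)$. Its positive part is at most $|Z_N(ug)|$, so $\E D_N^+\to0$. Finally, $\E D_N=0$ by \eqref{eq-moments}, and thus $\E|D_N|=2\,\E D_N^+\to0$.
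\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(a)}]
For $g\in L^2_0(P_0^F)$, equation~\eqref{eq-char} and $\E Z_N(\iota\cL g)=1$ give $\E e^{\iota\Delta_N(\cL g)}\to e^{-\|\cL g\|^2/2}$. Applied to linear combinations of $g_1,\ldots,g_m$, this proves \eqref{eq-clt}. Conditional expectation is a contraction in $L^1$, so \eqref{eq-lr}, Lemma~\ref{lem-linear}, and \eqref{eq-cond} give
\[
\frac{dP^N_{u/\sqrt N,\cL g}}{dP_0^N}=\E[\Lambda_N\mid\ON]=Z_N(u\cL g)+o_p(1).
\]
By \eqref{eq-expand}, $Z_N(u\cL g)$ is the exponential of the right side of \eqref{eq-lan}. That exponent is tight by \eqref{eq-clt}, so we may take logarithms.
\end{proof}

\subsection{Observed-data EIF}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(b)}]
For $g\in\HF$, we have $\|\cL g\|^2=\E[\pi(X)g^2+\{1-\pi(X)\}\E[g\mid X]^2]$, which lies between $\pi_-\|g\|^2$ and $\|g\|^2$. Hence $\HF$ is a Hilbert space under $(g,h)\mapsto\langle\cL g,\cL h\rangle$, with unchanged topology, and $\mathcal H=\cL\HF$. By the Riesz representation theorem, there is exactly one $\phi^*\in(\HF)^p$ with
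\begin{equation}
\langle\cL\phi^*,\cL g\rangle=\langle\phi^F,g\rangle,\qquad g\in\HF.
\label{eq-riesz}
\end{equation}
By \eqref{eq-M}, this is the same condition as \eqref{eq-eif}. By Assumption~\ref{A2}, the right side of \eqref{eq-riesz} is the derivative of the target in each direction $g\in\mathcal D$. Thus $\phi=\cL\phi^*$ represents the derivative, and it is unique because $\mathcal T$ is dense in $\mathcal H$.
\end{proof}

\subsection{Local regularity and convolution}
\label{app-regular}

We work under the assumptions of Theorem~\ref{thm-efficient}. Vitali's theorem is used in the following form: entire functions that are uniformly bounded on each disc, and converge at every point of a line to the values of an entire function, converge to that function on all of $\C$ \citep[Section~5.21]{Titchmarsh1939}. Put
\[
W_N=\sqrt N(\hat\theta_N-\theta_0)-\Delta_N(\phi),\qquad\mathcal S=\HF+\cL\HF\subset\mathcal V,
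\]
and note that $W_N$ is $\ON$-measurable. Equation~\eqref{eq-riesz} gives
\begin{equation}
\langle\phi,g\rangle=\langle\phi,\cL g\rangle=\langle\phi^F,g\rangle,\qquad g\in\HF.
\label{eq-orthogonal}
\end{equation}

\begin{proposition}[A criterion common to both centerings]
\label{prop-regular}
For either target, $\hat\theta_N$ is locally regular if and only if there is a random vector $W$ such that
\begin{equation}
\E e^{\iota a^\top W_N+\iota\Delta_N(f)}\to\E\bigl[e^{\iota a^\top W}\bigr]e^{-\|f\|^2/2},\qquad a\in\R^p,\ f\in\mathcal S.
\label{eq-criterion}
\end{equation}
\end{proposition}

\begin{proof}
For the superpopulation target, let $T_N=\sqrt N(\hat\theta_N-\theta_0)$ and $\chi=\phi$. For the finite-population target, let $T_N=\sqrt N(\hat\theta_N-\theta_N)$ and $\chi=\phi-\phi^F$. In both cases $T_N=W_N+\Delta_N(\chi)+o_p(1)$. Fix a law $\nu$ with characteristic function $\hat\nu$, and write $\xi=a^\top\chi$. We rewrite local regularity with limit $\nu$ in a series of equivalent forms, each required for all $a\in\R^p$.

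\smallskip\noindent\emph{Real $z$.}
By \eqref{eq-orthogonal}, $\langle\chi,g\rangle$ equals $\langle\phi^F,g\rangle$ in the first case and zero in the second. In both cases, therefore, regularity says that $T_N-u\langle\chi,g\rangle\dto\nu$ under $Q^N_{u/\sqrt N,g}$ for all $u\in\R$ and $g\in\mathcal D$. By Lemma~\ref{lem-linear} and L\'evy's theorem, this is equivalent to
\begin{equation}
\E\bigl[e^{\iota a^\top T_N}Z_N(zg)\bigr]\to\hat\nu(a)e^{\iota z\langle\xi,g\rangle},\qquad z\in\R,\ g\in\mathcal D.
\label{eq-step1}
\end{equation}

\smallskip\noindent\emph{Imaginary $z$.}
The left side of \eqref{eq-step1} is a polynomial in $z$, bounded in modulus by $e^{|z|^2\|g\|^2/2}$. By Vitali's theorem, the convergence holds for all real $z$ if and only if it holds for all imaginary $z$. As $\mathcal D$ is linear, the latter amounts to the case $z=\iota$ for all $g\in\mathcal D$. This case extends to all $g\in\HF$, because \eqref{eq-moments} gives
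\[
\lim_{N\to\infty}\E|Z_N(\iota g)-Z_N(\iota h)|^2=e^{\|g\|^2}-2e^{\langle g,h\rangle}+e^{\|h\|^2},
\]
which tends to zero as $h\in\mathcal D$ approaches $g$. So \eqref{eq-step1} is equivalent to
\begin{equation}
\E\bigl[e^{\iota a^\top T_N}Z_N(\iota g)\bigr]\to\hat\nu(a)e^{-\langle\xi,g\rangle},\qquad g\in\HF.
\label{eq-step2}
\end{equation}

\smallskip\noindent\emph{Removing the centering.}
Two applications of \eqref{eq-char} give
\begin{align*}
\E\bigl[e^{\iota a^\top T_N}Z_N(\iota g)\bigr]
&=e^{\|g\|^2/2}\,\E e^{\iota a^\top W_N+\iota\Delta_N(\xi+g)}+o(1)\\
&=e^{-\langle\xi,g\rangle-\|\xi\|^2/2}\,\E\bigl[e^{\iota a^\top W_N}Z_N(\iota(\xi+g))\bigr]+o(1).
\end{align*}
With $c(a)=\hat\nu(a)e^{\|\xi\|^2/2}$, condition~\eqref{eq-step2} is thus equivalent to
\begin{equation}
\E\bigl[e^{\iota a^\top W_N}Z_N(\iota f)\bigr]\to c(a),\qquad f\in\xi+\HF.
\label{eq-step3}
\end{equation}
By \eqref{eq-cond}, the left side depends on $f$ only through $\cL f$. Since $\cL\xi\in\cL\HF$, we have $\cL(\xi+\HF)=\cL\HF=\cL\mathcal S$. We may therefore let $f$ range over $\mathcal S$ in \eqref{eq-step3}. By \eqref{eq-char} once more, regularity with limit $\nu$ is equivalent to
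\begin{equation}
\E e^{\iota a^\top W_N+\iota\Delta_N(f)}\to c(a)e^{-\|f\|^2/2},\qquad f\in\mathcal S.
\label{eq-step4}
\end{equation}

If \eqref{eq-step4} holds, the choice $f=0$ and L\'evy's theorem show that the continuous function $c$ is the characteristic function of some $W$, and \eqref{eq-criterion} follows. Conversely, given \eqref{eq-criterion}, let $\nu$ be the convolution of the law of $W$ with $N_p(0,\E_{\mathbb Q^\pi}[\chi\chi^\top])$. Then $c(a)=\E e^{\iota a^\top W}$, so \eqref{eq-step4} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-efficient}]
Condition~\eqref{eq-criterion} is the same for the two targets, so the two notions of regularity agree. Taking $f=a_1^\top\phi+a_2^\top(\phi-\phi^F)$ in it, with $a_1,a_2\in\R^p$, gives
\[
\bigl(W_N,\Delta_N(\phi),\Delta_N(\phi-\phi^F)\bigr)\dto(W,G_{\mathrm{sp}},G_{\mathrm{fp}}),
\]
where $(G_{\mathrm{sp}},G_{\mathrm{fp}})$ is centered Gaussian, is independent of $W$, and has the second moments of $(\phi,\phi-\phi^F)$ under $\mathbb Q^\pi$. This yields \eqref{eq-convolution}. By \eqref{eq-orthogonal}, the coordinates of $\phi-\phi^F$ are orthogonal to those of $\phi^F$, so $\Var(G_{\mathrm{fp}})=\Sigma_{\theta_0}-\Sigma_F$. A Gaussian characteristic function has no zeros, so either limit in \eqref{eq-convolution} has the law of its Gaussian part exactly when $W=0$ a.s. This proves part~(a).

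It also shows that a locally regular and efficient estimator has $W_N\pto0$. Conversely, suppose that $W_N\pto0$. Each $f\in\mathcal S$ has $\cL f=\cL g$ for some $g\in\HF$, so $\E Z_N(\iota f)=\E Z_N(\iota\cL g)=1$ by Lemma~\ref{lem-exact}. Then \eqref{eq-char} gives \eqref{eq-criterion} with $W=0$, and the estimator is locally regular and efficient. Finally, \eqref{eq-sp} is the statement $W_N\pto0$, and under Assumption~\ref{A3} so is \eqref{eq-fp}.
\end{proof}

\end{document}
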